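\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Counting Prime Parking Functions on Rooted Trees with One Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parking function on a rooted tree is \emph{prime} if every edge is crossed by a driver looking for a spot. King and Yan showed that labeled rooted trees with $n$ vertices carry $(2n-2)!$ prime parking functions in all. We give a proof of under a page. Cutting one edge and moving one driver splits a prime parking function into two smaller ones, and the resulting recurrence is that of the Catalan numbers. The same cut also gives King and Yan's count of prime parking distributions by the large Schr\"oder numbers.
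\end{abstract}

\maketitle

\section{Introduction}

Parking functions go back to the work of Konheim and Weiss on hashing \cite{KW}, where the parking spots lie along a one-way street. Lackner and Panholzer \cite{LP} replaced the street by a rooted tree $T$ on $[n]=\{1,\dots,n\}$, with every edge pointing toward the root. Drivers $1,\dots,n$ arrive in turn. Driver $i$ starts at her preferred vertex $s_i$, moves toward the root, and takes the first empty vertex she meets, which may be $s_i$ itself. If she meets none, she leaves. We write $T_x$ for the subtree formed by a vertex $x$ and its descendants.

\begin{definition}\label{def:prime}
The pair $(T,s)$, with $s\in[n]^n$, is a \emph{parking function} if no driver leaves. It is \emph{prime} if, in addition, more than $|T_x|$ drivers prefer a vertex of $T_x$ whenever $x$ is not the root.
\end{definition}

Let $P_n$ be the number of prime parking functions $(T,s)$, where $T$ ranges over all rooted trees on $[n]$. Our subject is the following result of King and Yan \cite{KY}.

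\begin{theorem}\label{thm:main}
For every $n\geq 1$, we have $P_n=(2n-2)!$.
\end{theorem}

The proofs we know of are of two kinds. Those of the first kind count all tree parking functions first, and then extract the prime ones by inverting a substitution of generating functions. This is the route taken in \cite[Section 3]{KY}, by Panholzer \cite{Pan} for several families of trees, and by Contat and Curien \cite[Section 4.2]{CC}, who call the objects \emph{strongly parked trees}.

The second kind is the bijection of \cite[Section 4]{KY}, which is the closest earlier work. It orders siblings by the times at which their edges are first crossed and relabels the tree in post-order. It then deletes all the edges that only the last driver crosses, and encodes the resulting sequence of marked pieces recursively as a labeled plane tree. The idea of decomposing along the last driver's route is due to Lackner and Panholzer \cite{LP}. It is applied to strongly parked trees with excess cars in \cite[Section 8.2]{CC}, and to peeling trees of planar maps by Contat \cite{Con}, one of whose recursions cuts a branch at a single place.

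We also follow the last driver, but we delete only the first of King and Yan's edges, and we \emph{keep the driver}, moving her to the far end of that edge. The point is that both pieces are then prime parking functions. The recursion therefore stays within the class being counted, and no plane structure, canonical labeling, sequence of components or generating function is needed. In Section \ref{sec:prime} we record two short observations, and in Section \ref{sec:cut} we prove Theorem \ref{thm:main}. The only outside fact used is that the Catalan recurrence has the solution $C_m=(2m)!/(m!\,(m+1)!)$.

In Section \ref{sec:PD} we turn to \emph{parking distributions} \cite{BGY}, the parking functions with $s_1\leq\dots\leq s_n$. Let $\widetilde P_n$ count the prime ones, again over all rooted trees on $[n]$. Attaching a weight to the same cut proves the other enumeration in \cite{KY}.

\begin{theorem}\label{thm:distr}
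For every $n\geq 1$, we have $\widetilde P_n=(n-1)!\,S_{n-1}$, where $S_0,S_1,S_2,\ldots=1,2,6,\ldots$ are the large Schr\"oder numbers.
\end{theorem}

\section{Prime Parking Functions}\label{sec:prime}

A \emph{configuration} of size $k\geq1$ is a rooted tree with $k$ vertices together with $k$ drivers, each preferring one vertex. Vertices and drivers may be named by any two $k$-element sets of integers, and for each choice of these sets there are $P_k$ prime parking functions. We denote a configuration by the same letter as its tree. The \emph{surplus} of a vertex $x$ is
\[
\sigma_T(x)=|\{i: s_i\in T_x\}|-|T_x|.
\]
The root always has surplus $0$. In a parking function, $T_x$ is filled by drivers who prefer it, so exactly $\sigma_T(x)$ drivers cross the edge leaving $x$. Thus ``prime'' means that every edge is crossed.

As is known from \cite{LP,KY}, the parking procedure can be forgotten altogether.

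\begin{prop}\label{prop:surplus}
A configuration is a prime parking function if and only if every non-root vertex has positive surplus.
\end{prop}

\begin{proof}
By Definition \ref{def:prime}, we need only check that nobody leaves when all surpluses are nonnegative. If somebody leaves, some vertex $x$ stays empty. Then all drivers preferring $T_x$ park in $T_x\setminus\{x\}$, so $\sigma_T(x)<0$.
\end{proof}

\begin{prop}\label{prop:one}
In a prime parking function of size at least $2$, the path from any driver's preferred vertex to the root contains a vertex of surplus $1$.
\end{prop}

\begin{proof}
Since the root has surplus $0$, the surpluses of its children and the number of drivers preferring it add up to $1$. It has a child, and every child has positive surplus. So it has exactly one child, that child has surplus $1$, and nobody prefers the root. Every path in question passes through this child.
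\end{proof}

\section{Proof of Theorem \ref{thm:main} via One Cut}\label{sec:cut}

Fix $n\geq2$. By a \emph{triple} $(A,v,B)$ we mean two configurations $A$ and $B$, together with a vertex $v$ of $A$, such that their vertex sets partition $[n]$, their driver sets partition $[n]$, and driver $n$ belongs to $B$. Let $u$ be the root of $A$, and let $w$ be the vertex of $B$ that driver $n$ prefers. To \emph{glue} the triple,
\begin{center}
add the edge $u\to w$, and change the preference of driver $n$ from $w$ to $v$.
\end{center}
This produces a configuration $T$ of size $n$. Figure \ref{fig:cut} shows an example.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[vx/.style={circle,draw,inner sep=1.5pt},>=stealth,yscale=0.85]
\node[vx,fill=black!20,label=left:{$\{2,3\}$}] (a1) at (0,-3) {$1$};
\node[vx] (a2) at (0,-2) {$2$};
\draw[->] (a1)--(a2);
\node at (0,-3.8) {$A$};

\node[vx,label=right:{$\{1,4\}$}] (b3) at (1.5,-2) {$3$};
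\node[vx,label=right:{$\{\mathbf{5}\}$}] (b4) at (1.5,-1) {$4$};
\node[vx] (b5) at (1.5,0) {$5$};
\draw[->] (b3)--(b4);
\draw[->] (b4)--(b5);
\node at (1.5,-3.8) {$B$};

\node at (4.3,-1.5) {$\longleftrightarrow$};

\node[vx,label=left:{$\{2,3,\mathbf{5}\}$}] (t1) at (7,-3) {$1$};
\node[vx] (t2) at (7,-2) {$2$};
\node[vx,label=right:{$\{1,4\}$}] (t3) at (8.4,-2) {$3$};
\node[vx] (t4) at (7.7,-1) {$4$};
\node[vx] (t5) at (7.7,0) {$5$};
\draw[->] (t1)--(t2);
\draw[->,dashed] (t2)--(t4);
\draw[->] (t3)--(t4);
\draw[->] (t4)--(t5);
\node at (7.7,-3.8) {$T$};
\end{tikzpicture}
\caption{Gluing with $v=1$, $u=2$ and $w=4$. Beside a vertex is the set of drivers who prefer it.}
\label{fig:cut}
\end{center}
\end{figure}

\begin{lemma}\label{lem:cut}
Gluing is a bijection from the triples in which $A$ and $B$ are prime to the prime parking functions on $[n]$.
\end{lemma}

\begin{proof}
For any triple, prime or not,
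\begin{equation}\label{eq:surplus}
\sigma_T(x)=
\begin{cases}
\sigma_A(x)+1 & \text{if $x$ is on the path from $v$ to $u$, ends included,}\\
\sigma_A(x) & \text{if $x$ is any other vertex of $A$,}\\
\sigma_B(x) & \text{if $x$ is a vertex of $B$.}
\end{cases}
\end{equation}
Indeed, a subtree $A_x$ gains driver $n$ if it contains $v$, and is otherwise unchanged. A subtree $B_x$ containing $w$ keeps driver $n$ and gains the vertices and drivers of $A$, which are equal in number. The other subtrees of $B$ are unchanged.

Suppose that $A$ and $B$ are prime. By \eqref{eq:surplus}, $\sigma_T(u)=1$, the vertices before $u$ on the path from $v$ have $\sigma_T\geq2$, and all other non-root vertices have $\sigma_T\geq1$. So $T$ is prime, and
\begin{equation}\label{eq:first}
\text{$u$ is the first vertex of surplus $1$ on the path in $T$ from $s_n$ to the root.}
\end{equation}
Hence $T$ determines $u$, its parent $w$, and $v=s_n$. It therefore determines the triple.

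Conversely, let $T$ be prime, put $v=s_n$, and define $u$ by \eqref{eq:first}, as Proposition \ref{prop:one} allows. The root has surplus $0$, so $u$ has a parent $w$. Delete the edge $u\to w$ and move driver $n$ to $w$. Since $\sigma_T(u)=1$, each of the two pieces now has as many drivers as vertices, and we have a triple $(A,v,B)$ that glues to $T$. The vertices before $u$ on the path from $v$ have $\sigma_T\geq2$, so \eqref{eq:surplus} shows that all non-root vertices of $A$ and of $B$ have positive surplus. Thus $A$ and $B$ are prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
To specify a triple in which $A$ has size $k$, choose the $k$ vertices of $A$ from $[n]$, its $k$ drivers from $[n-1]$, the two configurations, and the vertex $v$. By Lemma \ref{lem:cut}, for $n\geq2$,
\begin{equation}\label{eq:rec}
P_n=\sum_{k=1}^{n-1}\binom nk\binom{n-1}k\,k\,P_k\,P_{n-k}.
\end{equation}
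Put $p_n=P_n/(n!\,(n-1)!)$. Then $p_1=1$, and dividing \eqref{eq:rec} by $n!\,(n-1)!$ gives
\[
p_n=\sum_{k=1}^{n-1}p_k\,p_{n-k}.
\]
This is the Catalan recurrence, so $p_n=C_{n-1}=\dfrac{(2n-2)!}{n!\,(n-1)!}$, and $P_n=(2n-2)!$.
\end{proof}

\section{Parking Distributions}\label{sec:PD}

Recall that the large Schr\"oder numbers are determined by $S_0=1$ and
\[
S_m=S_{m-1}+\sum_{j=0}^{m-1}S_jS_{m-1-j}\qquad(m\geq1).
\]
In a configuration $T$, let $c_x(T)$ be the number of drivers preferring $x$, and let $r_i$ be the number of drivers $j<i$ with $s_j=s_i$. For an indeterminate $t$, set
\[
\omega(T)=\prod_i(1+tr_i),
\]
and let $\omega'(T)$ be the same product with the last driver's factor omitted. Neither weight changes when the drivers are renamed in an order-preserving way. Let $W_n$ and $U_n$ be the sums of $\omega$ and of $\omega'$ over all prime parking functions on $[n]$.

\begin{prop}\label{prop:weight}
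The polynomials $a_n=W_n/(n!\,(n-1)!)$ satisfy $a_1=1$ and, for $n\geq2$,
\[
a_n=t\,a_{n-1}+\sum_{k=1}^{n-1}a_k\,a_{n-k}.
\]
\end{prop}

\begin{proof}
Gluing $(A,v,B)$ leaves $r_i$ unchanged for $i<n$ and makes $r_n=c_v(A)$. Hence
\[
\omega'(T)=\omega(A)\,\omega'(B)\qquad\text{and}\qquad\omega(T)=\bigl(1+t\,c_v(A)\bigr)\,\omega(A)\,\omega'(B).
\]
If $A$ has size $k$, there are $k$ choices of $v$, and $\sum_v(1+t\,c_v(A))=(1+t)k$. So for $n\geq2$, Lemma \ref{lem:cut} gives
\[
U_n=\sum_{k=1}^{n-1}\binom nk\binom{n-1}k\,k\,W_k\,U_{n-k}\qquad\text{and}\qquad W_n=(1+t)\,U_n,
\]
while $U_1=W_1=1$. With $b_n=U_n/(n!\,(n-1)!)$, the first identity reads $b_n=\sum_{k=1}^{n-1}a_kb_{n-k}$. Multiply it by $1+t$, and use $(1+t)b_m=a_m$ for $m\geq2$ and $(1+t)b_1=a_1+t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distr}]
Set $t=1$. Then Proposition \ref{prop:weight} is the Schr\"oder recurrence, so $W_n=n!\,(n-1)!\,S_{n-1}$. On the other hand, $\omega(T)=\prod_x c_x(T)!$. By Proposition \ref{prop:surplus}, rearranging $s$ preserves primeness. A prime parking distribution has $n!/\prod_x c_x(T)!$ distinct rearrangements, which together contribute $n!$ to $W_n$. Therefore $W_n=n!\,\widetilde P_n$, and the theorem follows.
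\end{proof}

\section{Conclusion}

Both enumerations of \cite{KY} come from Lemma \ref{lem:cut}; they are the cases $t=0$ and $t=1$ of Proposition \ref{prop:weight}. We close with two questions.

\begin{enumerate}
\item Theorem \ref{thm:main} implies $P_{n+1}=2n(2n-1)P_n$. Is there a local rule for inserting one vertex and one driver that explains this directly?
\item Panholzer \cite{Pan} found that labeled ordered trees with $n$ vertices carry $2\,(3n-3)!/(2n-1)!$ prime parking distributions. On ordered trees, gluing must also choose a position for $u$ among the children of $w$. Does a version of the cut give a short proof of this formula?
\end{enumerate}

\end{document}
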